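\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cR{\mathcal{R}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}

\begin{document}

\title[Growth of period lengths]{Pell equations and the growth of period lengths along linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(D_n)_n$ be a simple non-degenerate linear recurrence sequence with at least two roots and a dominant root or, more generally, a square dominant part. We prove a gap theorem for the Pell equation $x^2-D_ny^2=1$. On each residue class of a suitable modulus, either the equation has a non-trivial solution in linear recurrences, or the logarithm of its fundamental solution exceeds $n^{1+c}$ for almost all $n$. A version for multiple roots holds as well. As a consequence, we obtain polynomial lower bounds, for almost all $n$, for the period lengths of $\sqrt{2^{2n+1}+1}$ and of the powers of a quadratic non-unit. These period lengths were only known to tend to infinity.
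\end{abstract}

\subjclass[2020]{Primary 11J70, 11J87; Secondary 11A55, 11B37, 11D09}
\keywords{Continued fraction, Period length, Pell equation, Linear recurrence, Gap principle}
\maketitle

\section{Introduction}
For a real quadratic irrational $\xi$, let $\ell(\xi)$ be the period length of its continued fraction. One expects $\ell(\xi)$ to be large unless there is an algebraic reason for it to be small, but lower bounds are hard to prove. Schinzel \cite{Sch} determined when $\ell(\sqrt{f(n)})$ is bounded for a polynomial $f$. For exponential families, Corvaja and Zannier \cite{CZ2} answered a question of Mend\`es France \cite{MF} by showing that $\ell(\alpha^n)\to\infty$ if $\alpha$ is a real quadratic irrational which is neither a unit nor the square root of a rational number. Bugeaud and Luca \cite{BL} and Scremin \cite{Scr} treated square roots of power sums with integral roots, and proved for instance that $\ell(\sqrt{2^{2n+1}+1})\to\infty$. Recently, Kumar, Singh and Sprang \cite{KSS} found necessary conditions for a linear recurrence in a real quadratic field to have bounded period length.

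The results on exponential families rest on the Subspace Theorem and give no rate of growth. For the analogous problem about finite continued fractions, Corvaja and Zannier describe explicit lower bounds as very difficult \cite[Final remarks]{CZ3}. Bugeaud and Luca consider explicit bounds for the period that are valid for almost all $n$, and report that they could not obtain one \cite[Section 5]{BL}. In this paper, we prove such bounds, of polynomial strength, and for recurrences with algebraic roots.
\smallskip

A linear recurrence sequence can be written as $D_n=\sum_i p_i(n)\alpha_i^n$ with non-zero polynomials $p_i$ and distinct non-zero \emph{roots} $\alpha_i$. It is \emph{simple} if all $p_i$ are constant, and \emph{non-degenerate} if no quotient of two distinct roots is a root of unity. Its \emph{dominant part} is the subsum over the roots of maximal absolute value. We need two definitions.

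\begin{definition}
A non-degenerate linear recurrence $(D_n)_n$ of rational numbers with at least two roots is \emph{admissible} if $D_n$ is positive and not a square for all large $n$, and if its dominant part is the square of a linear recurrence of algebraic numbers.
\end{definition}

The last condition holds if the dominant part is a single term $a\alpha^n$. It also holds if $D_n=(A_n-A_n')^2$, where $(A_n)_n$ is a linear recurrence in a real quadratic field and $'$ denotes conjugation.

\begin{definition}
A sequence $(\ell_n)$ of real numbers, indexed by the large integers of a residue class, has \emph{power growth} if $\ell_n\to\infty$ and if there is $c>0$ such that $\ell_n>n^c$ for all but $O(N^{1-c})$ of the indices $n\le N$.
\end{definition}

For a positive rational non-square $D$, we put $R(D)=\log(x+y\sqrt D)$, where $(x,y)$ is the least solution of $x^2-Dy^2=1$ in positive integers. Our main result is the following.

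\begin{theorem}\label{thm:A}
Let $(D_n)_n$ be admissible. There is an integer $d\ge1$ such that, for each $0\le j<d$, one of the following holds:
\begin{enumerate}
\item There are linear recurrences $(X_m)_m$, $(Y_m)_m$ and a non-zero polynomial $p\in\Z[t]$ such that, for all large $m$,
\[
X_m^2-D_{dm+j}Y_m^2=p(m)^2,\qquad X_m,Y_m\in\Z,\quad Y_m\neq0.
\]
If $(D_n)_n$ is simple, one can take $p=1$.
\item Along $n\equiv j \pmod d$, both $R(D_n)/n$ and $\ell(\sqrt{D_n})$ have power growth.
\end{enumerate}
\end{theorem}

For simple recurrences this is a dichotomy: either $R(D_n)=O(n)$ because of an identity, or $R(D_n)>n^{1+c}$ for almost all $n$. It has the following consequences.

\begin{theorem}\label{thm:B}
The period length has power growth for each of the following sequences:
\begin{enumerate}
\item $\alpha^n$, where $\alpha$ is a real quadratic irrational, not a unit, with $\alpha^2\notin\Q$.
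\item $\sqrt{a_1b_1^n+\dots+a_hb_h^n}$, where $h\ge2$, the $a_i$ are non-zero integers, $b_1>\dots>b_h\ge1$ are integers, $a_1>0$, and neither $a_1$ nor $a_1b_1$ is a square.
\item Any linear recurrence $(A_n)_n$ in a real quadratic field $K$ such that $(A_n-A_n')_n$ is non-degenerate and has two roots whose quotient has no positive power in $\mathcal O_K^\times$.
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on the scope of these statements.
\begin{enumerate}
\item The gap in Theorem \ref{thm:A} can only be polynomial. Shanks' sequence $D_n=(2^n+3)^2-8$ has $R(D_n)\asymp n^2$, see \cite{PPW}.
\item Some hypothesis on the dominant part is necessary. For $D_n=n4^n+1$, a comparison of dominant parts rules out case $(a)$, but $\ell(\sqrt{D_n})=1$ whenever $n$ is a square.
\item The ``unital Pisot'' sequences are left undecided in \cite{KSS}, where some of them are expected to have unbounded period length. Theorem \ref{thm:B}$(c)$ confirms this, see Example \ref{ex}.
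\item The exponent $c$ depends on the sequence and we do not compute it. We give no explicit lower bound valid for every $n$, and we make no claim about $\ell(\sqrt{D_n})$ in case $(a)$ of Theorem \ref{thm:A}.
\end{enumerate}
\end{remark}

The earlier proofs bound the first partial quotients. We work instead with the unit at the end of the period, even when its logarithm is as large as $n^{1+c}$. Multiplying its coordinates by many monomials, as in \cite{BCZ,CZ1}, gives a point in a space whose dimension is a power of $n$. The Subspace Theorem is of no use in such a dimension. We replace it by a determinant whose rows correspond to nearby indices $n$. This is a form of the gap principle from the quantitative Subspace Theorem, and is also close to the method of Bombieri and Pila \cite{BP}. A first determinant shows that the squares of the units are locally values of a quotient of recurrences. A second one, modelled on the quotient theorem of \cite{CZ1}, removes the denominator. Finally, the finite generation of a unit group turns these local identities into a global one. When $D_n$ is a constant times a square, the problem is one about multiplicative orders, and the closest qualitative result is \cite{CRZ}.

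\section{Period lengths and Pell equations}
We only need one classical fact about continued fractions.

\begin{lemma}\label{lem:period}
Let $\xi$ be a real quadratic irrational whose primitive minimal polynomial has discriminant $\delta$. Then $R\big((\xi-\xi')^2\big)\le 3\,\ell(\xi)\log\delta$.
\end{lemma}
\begin{proof}
The complete quotients in a period of $\xi$ are reduced of discriminant $\delta$, so they lie between $1$ and $\sqrt\delta$. Their product $\varepsilon$ is a unit of the order $\mathcal O$ of discriminant $\delta$, see \cite{JW}. The group $(\mathcal O/2\mathcal O)^\times$ has at most three elements. Hence $\varepsilon^6$ lies in $\Z+2\mathcal O=\Z[\sqrt\delta]$, and it has norm $1$. It remains to note that $\sqrt\delta$ is an integer multiple of $\xi-\xi'$.
\end{proof}

For $\xi=\sqrt{D_n}$, and for a term $\xi=A_n$ of a linear recurrence, we have $\log\delta=O(n)$. Since $R(D)\le R(4D)$, we obtain
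\begin{equation}\label{eq:period}
\ell(\sqrt{D_n})\gg R(D_n)/n,\qquad \ell(A_n)\gg R\big((A_n-A_n')^2\big)/n .
\end{equation}

\section{Rings of recurrences and $S$-units}\label{sec:rings}
Let $k\subset\C$ be a Galois number field, and let $\Gamma\subset k^\times$ be a finitely generated, torsion-free, Galois-stable group of rank $r\ge1$. Let $S$ consist of the places of $k$ above $\infty$ and above finitely many primes, chosen such that the elements of $\Gamma$ are $S$-units. We let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and put $d_v=[k_v:\Q_v]/[k:\Q]$ and $s=\sum_{v\in S}d_v$. Thus $\sum_{v\mid\infty}d_v=1$, and every non-zero $S$-integer $a$ satisfies
\begin{equation}\label{eq:product}
\sum_{v\in S}d_v\log|a|_v\ge0,
\end{equation}
with equality for $S$-units. The letter $C$ stands for a large constant, which may change from line to line. It depends only on these data and on the recurrences $D,T$ fixed in Section \ref{sec:gap}.

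Consider the group rings $\cR=k[t][\Gamma]$ and $\cR'=k(t)[\Gamma]$. They are factorial domains. The \emph{monomial} $t^i[\gamma]$ represents the sequence $n^i\gamma^n$, so each $f\in\cR$ defines a linear recurrence $f(n)$. The Galois group acts with $(\sigma f)(n)=\sigma(f(n))$. The \emph{roots} of $f\in\cR'$ are the $\gamma$ which occur in $f$, and its Newton polytope is their convex hull in $\Gamma\otimes\R$. The Newton polytope of a product is the sum of those of the factors.

For a homomorphism $\nu\colon\Gamma\to\R$, let $\nu(f)$ be the maximum of $\nu$ on the roots of $f$. Then $-\nu$ is a valuation on $\cR'$. We write $\lambda_v$ for the case $\nu(\gamma)=\log|\gamma|_v$. By Kronecker's theorem, two distinct elements of $\Gamma$ have different absolute values at some $v\in S$. Hence
\begin{equation}\label{eq:kappa}
\sum_{v\in S}d_v\lambda_v(f)>0\quad\text{if $f$ has at least two roots.}
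\end{equation}

Fix a basis of $\Gamma$. Let $\deg_\Gamma f$ be the largest absolute value of a coordinate of a root of $f$. Let $\cM_J$ be the set of monomials $t^i[\gamma]$ with $i\le J$ and $\deg_\Gamma[\gamma]\le J$, and let $\cR_J$ be its $k$-span. Thus $|\cM_J|=(J+1)(2J+1)^r$.

We use four known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item {\rm(Evertse, van der Poorten--Schlickewei; see \cite{Ev} and \cite[Theorem 3.1]{KSS})} For non-zero $f\in\cR$ and $v\in S$, we have $\log|f(n)|_v=\lambda_v(f)n+o(n)$ as $n\to\infty$.
\item {\rm(Corvaja--Zannier \cite{CZ1})} Let $F,H\in\cR$ with $F\neq0$. If $H(n)/F(n)$ is an $S$-integer for infinitely many $n\ge0$, then $H/F\in\cR'$.
\item {\rm(Baker \cite[Theorem 3.1]{Ba})} If $J\ge2$, $\deg_\Gamma[\gamma]\le J$ and $|\gamma|_v\neq1$, then $\big|\log|\gamma|_v\big|\ge J^{-C}$.
\item {\rm(Subspace Theorem, see \cite[Chapter 7]{BG})} For $v\in S$, let $L_{v,1},\dots,L_{v,m}$ be independent linear forms over $k$ in $m$ variables, and let $\epsilon>0$. The non-zero $S$-integral points $\mathbf x$ with $\prod_{v,i}|L_{v,i}(\mathbf x)|_v^{d_v}\le H(\mathbf x)^{-\epsilon}$, where $H$ is the projective height, lie in finitely many proper subspaces of $k^m$.
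\end{enumerate}
\end{theorem}

It is important that the next bound is polynomial in $J$. The $p$-adic argument is standard, cf.\ \cite{vdPR}.

\begin{lemma}\label{lem:zeros}
For $J\ge1$, a non-zero $f\in\cR_J$ has at most $CJ^{r+1}$ zeros in $\Z$.
\end{lemma}
\begin{proof}
Fix a place outside $S$ above an odd prime $p$, with absolute value $|\cdot|$, and $e\ge1$ with $|\gamma^e-1|\le1/p$ for all $\gamma\in\Gamma$. The $p$-adic logarithms $\omega_\gamma=\log\gamma^e$ are distinct, because $\Gamma$ is torsion-free, and $|\omega_\gamma|\le1/p$. For $0\le j<e$, the function $z\mapsto f(j+ez)$ therefore extends to a non-zero exponential polynomial $g$ on $\Z_p$. It satisfies a linear differential equation of order $m\le|\cM_J|$ whose characteristic roots are among the $\omega_\gamma$.

Put $b_i=g^{(i)}(0)$ and $M=\max_{i<m}p^i|b_i|>0$. The differential equation gives $|b_i|\le Mp^{-i}$ for all $i$. Hence $|b_i/i!|\le Mp^{-i/2}\le Mp^{-m}$ for $i\ge2m$, while $|b_i/i!|>Mp^{-m}$ for some $i<m$. By Strassmann's theorem, $g$ has fewer than $2m$ zeros in $\Z_p$.
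\end{proof}

By a \emph{window of length $W$} we mean an interval $I\subset[N,2N]$ of length at most $W$, together with an integer $n_0\in I$. We always assume $1\le\log N\le W$. For $f=\sum a_{i,\gamma}t^i[\gamma]$, we put
\[
\|f\|_v=\max_{i,\gamma}|a_{i,\gamma}\gamma^{n_0}|_v .
\]
For a monomial $u=t^i[\gamma]$, let $u^*=\gamma^{-n_0}u$, so that $\|f\|_v$ is the maximum norm with respect to the basis $(u^*)$. The values $u^*(n)=n^i\gamma^{n-n_0}$ are $S$-integers. For $f,f_1,\dots,f_m\in\cR_J$, $n\in I$ and $v\in S$, we have
\begin{equation}\label{eq:norms}
|f(n)|_v\le e^{CJW}\|f\|_v,\qquad \|f_1\cdots f_m\|_v\ge e^{-CmJ}\|f_1\|_v\cdots\|f_m\|_v .
\end{equation}
The first inequality is clear. The second is the lemma of Gauss and Gelfond \cite[Lemmas 1.6.3 and 1.6.11]{BG}.

\begin{lemma}\label{lem:large}
Let $f\in\cR_J$ and $v\in S$. All but at most $CJ^{r+1}$ integers $n$ in a window of length $W$ satisfy $|f(n)|_v\ge\|f\|_v\exp(-CJ^{r+2}W)$.
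\end{lemma}
\begin{proof}
Take a set of integers in the window which is larger than the bound of Lemma \ref{lem:zeros}. The matrix $(u^*(n))$, with $n$ in this set and $u\in\cM_J$, has a non-singular square submatrix of size $|\cM_J|$. Its minors are at most $\exp(CJ^{r+2}W)$ at every place in $S$. By \eqref{eq:product}, its determinant is at least $\exp(-CJ^{r+2}W)$ at $v$. Cramer's rule shows that the inequality holds for some $n$ in the set.
\end{proof}

\section{A gap principle for approximations to power sums}\label{sec:gap}
The following lemma is our substitute for the Subspace Theorem. Its constant does not depend on the coefficients of $A_v$ and $B_v$.

\begin{lemma}\label{lem:gap}
Let $\cN$ be a set of integers in a window of length $W$, let $\Delta_0,\Delta_1,\Delta_2\subset\cM_J$, and let $S_0\subset S$. For $n\in\cN$, let $z_n,z_n'$ be $S$-integers with $|z_n|_v\le Z_v$ and $|z_n'|_v\le Z_v'$ for all $v\in S$. For each $v\in S_0$, suppose that there are $\delta_v>0$ and $A_v,B_v\in\cR_J$ with $A_v\neq0$, such that $A_v\Delta_0\subset\operatorname{span}\Delta_1$, $B_v\Delta_0\subset\operatorname{span}\Delta_2$, and
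\[
|A_v(n)z_n-B_v(n)z_n'|_v\le\delta_vZ_v\|A_v\|_v\qquad(n\in\cN).
\]
Assume that
\begin{equation}\label{eq:gap}
\sum_{v\in S}d_v\big(|\Delta_1|\log Z_v+|\Delta_2|\log Z_v'\big)+|\Delta_0|\sum_{v\in S_0}d_v\log\delta_v<-CJW(|\Delta_1|+|\Delta_2|).
\end{equation}
Then there are $P\in\operatorname{span}\Delta_1$ and $Q\in\operatorname{span}\Delta_2$, not both zero, with $P(n)z_n=Q(n)z_n'$ for all $n\in\cN$.
\end{lemma}
\begin{proof}
Consider the matrix with rows indexed by $n\in\cN$ and with columns $u^*(n)z_n$ for $u\in\Delta_1$ and $u^*(n)z_n'$ for $u\in\Delta_2$. We have to show that every minor $\Theta$ of size $m=|\Delta_1|+|\Delta_2|$ vanishes. Note that $\Theta$ is an $S$-integer and that $m!\le e^{CJm}$. For all $v\in S$, we have
\begin{equation}\label{eq:trivial}
|\Theta|_v\le e^{CJWm}Z_v^{|\Delta_1|}(Z_v')^{|\Delta_2|}.
\end{equation}

Let $v\in S_0$. The subspace $A_v\cdot\operatorname{span}\Delta_0$ of $\operatorname{span}\Delta_1$ has dimension $|\Delta_0|$. Write a basis of it in the coordinates $(u^*)$, and choose a maximal minor of largest $v$-adic absolute value. Let $(P_i)$ be the basis of the subspace whose corresponding submatrix is the identity. Then $\|P_i\|_v=1$ by Cramer's rule. Together with the remaining vectors $u^*$, the $P_i$ form a basis of $\operatorname{span}\Delta_1$ of determinant $\pm1$.

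Write $P_i=A_vG_i$. By \eqref{eq:norms}, we have $\|G_i\|_v\le e^{CJ}/\|A_v\|_v$. Without changing $|\Theta|_v$, we may pass to the new basis and then replace the column $P_i(n)z_n$ by
\[
P_i(n)z_n-(B_vG_i)(n)z_n'=G_i(n)\big(A_v(n)z_n-B_v(n)z_n'\big).
\]
The entries of this column are at most $e^{CJW}\delta_vZ_v$. So for $v\in S_0$, the bound \eqref{eq:trivial} holds with an extra factor $\delta_v^{|\Delta_0|}$. Now \eqref{eq:gap} and \eqref{eq:product} force $\Theta=0$.
\end{proof}

From now on, we fix a Galois-invariant $D\in\cR$ with at least two roots, such that $D(n)$ is positive and not a square for large $n$. We assume that the dominant part of $D$ is $T^2$ with $T\in\cR$. For large $n$, let $w_n$ be a square root of $D(n)$ with $|T(n)-w_n|\le|T(n)+w_n|$. Let $(x_n,y_n)$ be the fundamental solution of $x^2-D(n)y^2=1$, with signs chosen such that $x_n>0$ and $y_nw_n>0$. Put $\varepsilon_n=x_n+y_nw_n$ and
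\[
\cE(L)=\{n:\ \log\varepsilon_n\le Ln\}.
\]
By \eqref{eq:kappa}, we can define $\theta>0$ by $(s+4)\theta=\frac12\sum_{v\in S}d_v\lambda_v(D)$.

\begin{lemma}\label{lem:approx}
There is a constant $C_0$ with the following property. Let $L\ge2$ and $J=\lceil C_0L^2\rceil$. There are an integer $J_1\le J$ and, for each $v\mid\infty$, elements $A_v\neq0$ and $B_v$ of $\cR_{J_1}$, all depending only on $L$, such that the following holds for large $N$, uniformly in $L$. Consider a window of length $W\le N/(C_0J)$ and a number $0\le U\le2LN$. Put
\[
Z_v=\begin{cases}e^{U+\theta N}&\text{if }v\mid\infty,\\ 1&\text{otherwise,}\end{cases}\qquad Z_v'=Z_v\exp\big(\theta N-\tfrac12\lambda_v(D)n_0\big).
\]
Then every $n$ in the window with $U\le\log\varepsilon_n\le U+\theta N$ satisfies $|x_n|_v\le Z_v$ and $|y_n|_v\le Z_v'$ for $v\in S$, and
\begin{equation}\label{eq:approx}
|A_v(n)x_n-B_v(n)y_n|_v\le e^{-2U}Z_v\|A_v\|_v\qquad(v\mid\infty).
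\end{equation}
Moreover,
\begin{equation}\label{eq:gain}
|\cM_J|\sum_{v\in S}d_v\log(Z_vZ_v')-2U|\cM_{J-J_1}|\le-\theta N|\cM_J| .
\end{equation}
\end{lemma}
\begin{proof}
The bound for $x_n$ is clear. The equation $y_n^2=(x_n^2-1)/D(n)$ gives $|y_n|_v\le Z_v|D(n)|_v^{-1/2}$, and the bound for $y_n$ follows from Theorem \ref{thm:known}$(a)$ if $C_0$ is large.

We prove \eqref{eq:approx} first at the place of the given embedding, which we drop from the notation. Let $\rho=e^{\lambda(D)}$. All roots of $T$ have absolute value $\sqrt\rho$, and all roots of $D-T^2$ have absolute value less than $\rho$. So there is a constant $g>0$ such that
\[
|T(n)-w_n|\le|T(n)^2-D(n)|^{1/2}\le\rho^{n_0/2}e^{CW-gN}.
\]
Let $m=\lceil(4L+2\theta)/g\rceil$, and define $A,B\in\cR$ by the formal expansion $(T+\sqrt D)^m=B+A\sqrt D$. The dominant part of $A$ is $2^{m-1}T^{m-1}$. Hence $\|A\|\ge e^{-Cm}\rho^{(m-1)n_0/2}$ by \eqref{eq:norms}. We have the identity
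\[
A(n)x_n-B(n)y_n=A(n)\varepsilon_n^{-1}-y_n\big(T(n)-w_n\big)^m .
\]
Since $gmN\ge2U+2\theta N$, each of the two terms on the right is at most $Z\|A\|\exp(-2U-\theta N+CmW)$. This gives \eqref{eq:approx} if $C_0$ is large. For another place $v\mid\infty$, choose an automorphism $\sigma$ with $|\sigma a|_v=|a|$ for all $a\in k$, and take $A_v=\sigma A$ and $B_v=\sigma B$. All these elements lie in $\cR_{J_1}$ for some $J_1\le CL$.

Finally, the definition of $\theta$ and $n_0\ge N$ give $\sum_vd_v\log(Z_vZ_v')\le2U-2\theta N$. For large $C_0$, we also have
\[
2U\big(|\cM_J|-|\cM_{J-J_1}|\big)\le4LN(r+1)\frac{J_1}{J}|\cM_J|\le\theta N|\cM_J| .
\]
This proves \eqref{eq:gain}.
\end{proof}

\begin{prop}\label{prop:relation}
Let $L\ge2$ and $J=\lceil C_0L^2\rceil$. Call a set $\cN$ of integers \emph{linear} if there are $P,Q\in\cR_J$, not both zero, with $P(n)x_n=Q(n)y_n$ for all $n\in\cN$.
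\begin{enumerate}
\item If $N$ is large and $L\le N^{1/5}$, then $\cE(L)\cap[N,2N]$ is a union of $O(L^3)$ linear sets.
\item For fixed $L$, every infinite subset of $\cE(L)$ has an infinite linear subset.
\end{enumerate}
\end{prop}
\begin{proof}
$(a)$ Cover $[N,2N]$ by $O(L^2)$ windows of length $W=N/(C_1J)$, where $C_1\ge C_0$ is a large constant. Cover the range $[0,2LN]$ of $\log\varepsilon_n$ by $O(L)$ intervals $[U,U+\theta N]$. For each pair of a window and an interval, apply Lemma \ref{lem:gap} with
\[
(z_n,z_n')=(x_n,y_n),\quad\Delta_1=\Delta_2=\cM_J,\quad\Delta_0=\cM_{J-J_1},\quad\delta_v=e^{-2U},
\]
and with $S_0$ the set of Archimedean places. Condition \eqref{eq:gap} follows from \eqref{eq:gain}.

$(b)$ Consider the points $\mathbf x_n=(u(n)x_n,u(n)y_n)_{u\in\cM_J}$, of height $e^{O(n)}$. At the finite places, take the coordinates as linear forms. At $v\mid\infty$, choose a total order on the monomials which is compatible with multiplication and which compares $|\gamma|_v$ first. Let $u_v$ be the leading monomial of $A_v$. For each $u\in\cM_{J-J_1}$, replace the coordinate $(u_vu)(n)x_n$ by the linear form whose value is $u(n)(A_v(n)x_n-B_v(n)y_n)$. The resulting system is triangular, hence independent.

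Apply Lemma \ref{lem:approx} with $N=n_0=n$, $W=\log n$ and $U=\log\varepsilon_n$. Since $\|A_v\|_v\ll|u_v(n)|_v$, each new form is $\ll e^{-2U}Z_v|(u_vu)(n)|_v$. We have $\prod_{v\in S}|u(n)|_v^{d_v}\le n^J$ for $u\in\cM_J$. So \eqref{eq:gain} bounds the double product in Theorem \ref{thm:known}$(d)$ by $n^{O(1)}e^{-\theta n}$, and the claim follows from that theorem.
\end{proof}

The elements $P,Q$ in part $(a)$ change with the window, and their coefficients can be very large. So we need a version of Theorem \ref{thm:known}$(b)$ which is uniform in the coefficients.

\begin{prop}\label{prop:quotient}
There is a constant $C_2$ with the following property. Let $G\ge2$ be an integer, and let $F,H\in\cR_G$ with $F\neq0$ and $H/F\notin\cR'$. There are at most $N/G+G^{C_2}$ integers $n\in[N,2N]$ such that $F(n)\neq0$ and $z_n=H(n)/F(n)$ is an $S$-integer with $|z_n|_v\le e^{GN}$ for all $v\in S$.
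\end{prop}
\begin{proof}
We may assume that $N$ exceeds a large power of $G$. Cancel the greatest common divisor of $F$ and $H$, normalized such that $1$ is one of its roots. This does not enlarge the Newton polytopes, so we may assume that $F$ and $H$ are coprime. Then $F$ has at least two roots. Fix $v\in S$ such that two roots of $F$ have different $v$-adic absolute values, and let $\Lambda=\{\gamma\in\Gamma:|\gamma|_v=1\}$. No non-zero multiple of $F$ has all its roots in $\Lambda$.
\smallskip

\textit{Step 1: A dominant group of terms.} Write $F=\sum_\mu F^{(\mu)}$, where $F^{(\mu)}\neq0$ collects the terms with $\log|\gamma|_v=\mu$. As a function of $n_0$, the quantity $\log\|F^{(\mu)}\|_v$ is affine of slope $\mu$. There are at most $G^C$ slopes, and any two differ by at least $G^{-C}$, by Theorem \ref{thm:known}$(c)$. Put $g=N/G^{C_3}$ with a large constant $C_3$. Then, for all but $N/G+G^C$ integers $n_0\in[N,2N]$, the values of these affine functions differ pairwise by at least $g$. Call such an $n_0$ \emph{good}.

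Cover the good integers by at most $G^{C_4}+1$ windows of length $W=N/G^{C_4}$, each with a good $n_0$, where $C_4$ will be chosen below. Fix one window. We have $F=F_0-F_1$, where $F_0$ is one of the $F^{(\mu)}$ and $\|F_1\|_v\le e^{-g}\|F_0\|_v$. After multiplying $F$ and $H$ by a monomial, we may assume that the roots of $F_0$ lie in $\Lambda$ and that $F,H\in\cR_{2G}$.
\smallskip

\textit{Step 2: The determinant.} Let $m$ be the least integer with $d_vmg/2\ge2\cdot4^r(sG+1)N$. Then $m\le G^C$, with $C$ independent of $C_4$. Put
\[
A=F_0^m,\qquad B=H\sum_{i=0}^{m-1}F_0^iF_1^{m-1-i}.
\]
Then $A,B\in\cR_{2mG}$ and $A(n)z_n-B(n)=F_1(n)^mz_n$. If $C_4$ is large, \eqref{eq:norms} gives
\[
|A(n)z_n-B(n)|_v\le e^{CmGW-mg}\|A\|_ve^{GN}\le e^{-mg/2}\|A\|_ve^{GN}.
\]
Let $J=4mG$ and $\Delta_2=\cM_J$. Let $\Delta_0$ and $\Delta_1$ consist of the monomials in $\cM_{J/2}$ and in $\cM_J$, respectively, whose root lies in $\Lambda$. The cube $[-J,J]^r$ is covered by $4^r$ cubes of side $J/2$. Each of them contains at most as many points of $\Lambda$ as $[-J/2,J/2]^r$. Hence $|\Delta_1|\le2\cdot4^r|\Delta_0|$.

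Apply Lemma \ref{lem:gap} with $z_n'=1$, $S_0=\{v\}$ and $\delta_v=e^{-mg/2}$, and with the bounds $Z=e^{GN}$ and $Z'=1$ at all places. The left-hand side of \eqref{eq:gap} equals
\[
|\Delta_1|sGN-|\Delta_0|d_vmg/2\le-N .
\]
Since $J\le G^C$, condition \eqref{eq:gap} holds for large $C_4$. We get $P(n)z_n=Q(n)$ for all the integers $n$ under consideration in the window, where $P,Q\in\cR_J$ are not both zero and the roots of $P$ lie in $\Lambda$.
\smallskip

\textit{Step 3: Conclusion.} If $PH-QF=0$, then $F$ divides $P$, so $P=0$ and $Q=0$. Hence $PH-QF\neq0$. By Lemma \ref{lem:zeros}, the window contains at most $G^C$ of our integers. Summing over the windows proves the proposition.
\end{proof}

\section{Proof of the main theorem}
We keep the notation of Section \ref{sec:gap}. Let $\cU$ be the set of pairs $(X,Y)\in\cR'\times\cR'$ with $X^2-DY^2=1$. Adjoin a square root of $D$ to the fraction field of $\cR$, if it is not already there. Then $(X,Y)\mapsto\eta=X+Y\sqrt D$ identifies $\cU$ with a multiplicative group, and $\eta^{-1}=X-Y\sqrt D$.

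Let $\cV\subset\cU$ consist of the Galois-invariant pairs for which all roots of $X$ and $Y$ are algebraic integers. This is a subgroup, because such a pair satisfies $\lambda_v(DY^2)\le0$ at every finite place.

\begin{lemma}\label{lem:units}
\leavevmode
\begin{enumerate}
\item Let $(X,Y)\in\cU$ with $\deg_\Gamma X\le G$, where $G\ge1$. There is a non-zero $q\in\Z[t]$ such that $qX,qY\in\cR_{CG}$, their coefficients are algebraic integers, and every non-zero coefficient $a$ satisfies $|a|_v\ge e^{-CG}$ for all $v\in S$.
\item The group $\cV/\{\pm1\}$ is trivial or infinite cyclic.
\item If $D$ is simple, then $X,Y\in k[\Gamma]$ for all $(X,Y)\in\cU$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a homomorphism $\nu\colon\Gamma\to\R$, fix an extension of the valuation $-\nu$ to the field containing $\sqrt D$. From $2X=\eta+\eta^{-1}$, we get
\begin{equation}\label{eq:nu}
|\nu(\eta)|=\max(0,\nu(X)).
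\end{equation}
Let $\nu$ run through the coordinates of $\Gamma$ and their negatives. This gives a homomorphism $\cU\to\Z^{2r}$, under which the maximum norm of the image of $\eta$ is $\deg_\Gamma X$. If $\eta$ lies in the kernel, then $DY^2=X^2-1\in k(t)$. Since $D$ has two roots, $Y=0$. Thus $\cU/\{\pm1\}$ is a lattice. In particular, only finitely many elements of $\cU$ have $\deg_\Gamma X\le G$.

$(a)$ Fix a basis $(X_i,Y_i)$ of this lattice. Up to sign, $\eta$ is a product of $e\le CG$ basis elements and their inverses. Fix a non-zero $q_0\in\Z[t]$ such that $q_0D$ and all $q_0X_i$, $q_0Y_i$ lie in $\cR$ and have algebraic integer coefficients. Take $q=q_0^{2e}$. The coefficients of $qX$ and $qY$ are then algebraic integers, bounded by $e^{CG}$ at every Archimedean place. The lower bound follows from \eqref{eq:product}.

$(b)$ Apply \eqref{eq:nu} to $\nu=\lambda_v$ with $v\mid\infty$. If $\eta\in\cV$ and $|\lambda_v(\eta)|\le1$, then the roots of $X$ are integers of $k$ with bounded conjugates. So $\deg_\Gamma X$ is bounded, and $\eta$ lies in a finite set. Hence $\lambda_v\colon\cV\to\R$ has discrete image and finite kernel, and the kernel must be $\{\pm1\}$.

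$(c)$ The substitution $t\mapsto t+1$, which fixes each $[\gamma]$, fixes $D$. It permutes the finitely many elements of $\cU$ with given $\deg_\Gamma X$. So a power of it fixes $X$ and $Y$, whose coefficients are therefore constant.
\end{proof}

Call an integer $n$ \emph{special} if there is $(X,Y)\in\cV$ with $Y\neq0$ which, in case $D$ is simple, also satisfies $X(n)\in\Z$.

\begin{prop}\label{prop:special}
\leavevmode
\begin{enumerate}
\item There is $c>0$ such that all but $O(N^{1-c})$ elements of $\cE(N^c)\cap[N,2N]$ are special.
\item For each fixed $L$, all but finitely many elements of $\cE(L)$ are special.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cN$ be a linear set with relation $P(n)x_n=Q(n)y_n$. Remove from it the common zeros of $P$ and $Q$, of which there are at most $CJ^{r+1}$. For the remaining $n$, the pair $(Q(n),P(n))$ is a non-zero multiple of $(x_n,y_n)$. Put
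\[
F=Q^2-DP^2,\qquad X=\frac{Q^2+DP^2}{F},\qquad Y=\frac{2PQ}{F}.
\]
Then $F(n)\neq0$, and the two quotients take the values
\begin{equation}\label{eq:values}
2x_n^2-1\qquad\text{and}\qquad2x_ny_n\neq0
\end{equation}
at $n\in\cN$. If $\cN$ is non-empty, then $X^2-DY^2=1$ and $Y\neq0$. If we show that $(X,Y)\in\cV$, then every element of $\cN$ is special.
\smallskip

$(a)$ Let $c>0$ be small, $N$ large, $L=N^c$ and $G=\lceil CL^4\rceil$. The numerators and the denominator of $X,Y$ lie in $\cR_G$, and the integers \eqref{eq:values} have absolute value at most $e^{GN}$. Proposition \ref{prop:relation}$(a)$ provides $O(L^3)$ linear sets. The removed elements and the sets with at most $N/G+G^{C_2}$ remaining elements account for $O(N/L+L^C)=O(N^{1-c})$ integers.

Let $\cN$ be one of the other sets. By Proposition \ref{prop:quotient}, $X$ and $Y$ lie in $\cR'$. So $(X,Y)\in\cU$, and $\deg_\Gamma X\le2G$ by additivity of Newton polytopes. Let $f$ be $qX$ or $qY$, with $q$ as in Lemma \ref{lem:units}$(a)$. Then $f\in\cR_{CG}$ takes rational integer values on $\cN$, and $|\cN|>N/G$. For every automorphism $\sigma$, the element $\sigma f-f\in\cR_{CG}$ vanishes on $\cN$. It is zero by Lemma \ref{lem:zeros}, since $c$ is small.

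Suppose that $f$ has a root $\gamma$ with $|\gamma|_v>1$ at a finite place $v$. Then $\|f\|_v\ge\exp(N/C-CG)$ in every window. Some window of length $W=N/G^{r+3}$ contains at least $N/(2G^{r+4})$ elements of $\cN$. By Lemma \ref{lem:large}, one of them satisfies
\[
|f(n)|_v\ge\exp\big(N/C-CG-CN/G\big)>1 .
\]
This contradicts $f(n)\in\Z$. Hence $(X,Y)\in\cV$.
\smallskip

$(b)$ Otherwise, Proposition \ref{prop:relation}$(b)$ gives an infinite linear set $\cN$ without special elements. By \eqref{eq:values} and Theorem \ref{thm:known}$(b)$, we have $(X,Y)\in\cU$. Again, $qX$ and $qY$ take integer values on $\cN$. They are Galois-invariant by Lemma \ref{lem:zeros}, and their roots are algebraic integers by Theorem \ref{thm:known}$(a)$. So $(X,Y)\in\cV$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $(T_n)_n$ be a square root of the dominant part of $(D_n)_n$. Let $\Gamma_1$ be the group generated by all conjugates of the roots of both sequences, and let $d_0$ be the order of its torsion subgroup. Then $\Gamma=\Gamma_1^{d_0}$ is torsion-free and Galois-stable. By non-degeneracy, distinct roots of $(D_n)_n$ have distinct $d_0$-th powers. So on each residue class modulo $d_0$ we are in the situation of Section \ref{sec:gap}, for a suitable field $k$. It suffices to prove the theorem in that situation.

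Suppose that a residue class contains only finitely many special integers. Proposition \ref{prop:special} and a dyadic decomposition show that $R(D(n))/n$ has power growth along this class. By \eqref{eq:period}, the class satisfies $(b)$. We now distinguish three cases.
\smallskip

\textit{Case 1: $\cV=\{\pm1\}$.} There are no special integers, so $(b)$ holds.
\smallskip

\textit{Case 2: $\cV\neq\{\pm1\}$ and $D$ is not simple.} Take $(X,Y)\in\cV$ with $Y\neq0$, and $q$ as in Lemma \ref{lem:units}$(a)$. For $n\ge0$, the values of $qX$ and $qY$ are rational algebraic integers, and $(qX)^2-D(qY)^2=q^2$. By Lemma \ref{lem:zeros}, $qY$ has only finitely many zeros. So $(a)$ holds.
\smallskip

\textit{Case 3: $\cV\neq\{\pm1\}$ and $D$ is simple.} Let $\eta_0=(X_0,Y_0)$ generate $\cV/\{\pm1\}$. By Lemma \ref{lem:units}$(c)$, there is an integer $b\ge1$ with $bX_0(n),bY_0(n)\in\Z$ for all $n\ge0$. The sequence $bX_0(n)$ satisfies a monic recurrence over $\Z$, so it is eventually periodic modulo $b$. Hence there is $d$ such that, for large $n$, the condition
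\begin{equation}\label{eq:trace}
2X_0(n)\in\Z
\end{equation}
depends only on $n$ modulo $d$. For $i\ge1$, let $V_i(\tau)$ and $U_i(\tau)$ be the trace and the lower left entry of $\left(\begin{smallmatrix}\tau&-1\\1&0\end{smallmatrix}\right)^i$. Then $V_i\in\Z[\tau]$ is monic of degree $i$, and
\[
\eta_0^{\pm i}=\big(\tfrac12V_i(2X_0),\ \pm Y_0U_i(2X_0)\big).
\]
If $n$ is special, then $2X_0(n)$ is a rational root of a monic polynomial over $\Z$, so \eqref{eq:trace} holds. Thus the classes on which \eqref{eq:trace} fails satisfy $(b)$.

On the other classes, take $i=|\mathrm{SL}_2(\Z/2b\Z)|$. For every integer $\tau$, the number $V_i(\tau)$ is even and $b$ divides $U_i(\tau)$. So both coordinates of $\eta_0^i$ are integers for all large $n$ in the class. The second coordinate has only finitely many zeros, since $\eta_0^i\neq\pm1$. This is $(a)$ with $p=1$.
\end{proof}

\section{Recurrences with growing period length}
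To deduce Theorem \ref{thm:B}, we have to exclude case $(a)$ of Theorem \ref{thm:A}. After passing to a smaller residue class, we may assume that all recurrences involved lie in one ring $\cR$ as in Section \ref{sec:rings}. This replaces the roots by positive powers. By Theorem \ref{thm:known}$(a)$, the roots of $X$ and $Y$ are algebraic integers.

\begin{lemma}\label{lem:square}
Let $E\in\cR$ have at least two roots. Suppose that $X^2-E^2Y^2=p^2$, where $p\in\Z[t]$ and $Y\in\cR$ are non-zero, and $X\in\cR$ and $Y$ take integer values for large $n$. Then there is a unit $\gamma\in\Gamma$ such that every quotient of two roots of $E$ has a positive power in $\gamma^{\Z}$. The roots of $E$ are reciprocals of algebraic integers. If $E$ takes values in a subfield $K\subset k$, then $\gamma\in K$.
\end{lemma}
\begin{proof}
Both $X+EY$ and $X-EY$ divide $p^2$. Hence $X+EY=q_1[\gamma]$ and $X-EY=q_2[\gamma^{-1}]$ with $q_1,q_2\in k[t]$. We have $\gamma\neq1$, because $EY$ has at least two roots. So $\gamma$ and $\gamma^{-1}$ are roots of $X$, and $\gamma$ is a unit. The Newton polytope of $2EY=q_1[\gamma]-q_2[\gamma^{-1}]$ is a segment, and that of $E$ is a parallel segment. This proves the first claim.

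At a finite place $v$, all roots of $E$ therefore have the same absolute value, and $\lambda_v(E)=-\lambda_v(Y)\ge0$. This proves the second claim. Finally, if $E$ takes values in $K$, then $X+EY$ is fixed by $\mathrm{Gal}(k/K)$, and so is $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
$(c)$ Put $E_n=A_n-A_n'$. For large $n$, this is a non-zero rational multiple of the square root of the discriminant of $K$. So $D_n=E_n^2$ is admissible on each residue class on which the roots of $E$ generate a torsion-free group. Lemma \ref{lem:square} excludes case $(a)$ of Theorem \ref{thm:A}. Hence $R(D_n)/n$ has power growth, and we conclude by \eqref{eq:period}.
\smallskip

$(a)$ Since $\ell(\alpha^n)=\ell(\alpha^{-n})$ and $\alpha$ is not a unit, we may assume that $1/\alpha$ is not an algebraic integer. The recurrence $E_n=\alpha^n-\alpha'^n$ is non-degenerate, because $\alpha^2\notin\Q$. We argue as in $(c)$, now using the second claim of Lemma \ref{lem:square}.
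\smallskip

$(b)$ The number $D_n=\sum_ia_ib_i^n$ is not a square for large $n$, by \cite[Section 2]{BL}. So $(D_n)_n$ is admissible and simple. Suppose that $X^2-DY^2=1$ on a class $n=dm+j$, with $X,Y$ as in case $(a)$ of Theorem \ref{thm:A}. By Lemma \ref{lem:units}$(c)$, we have $X,Y\in k[\Gamma]$. Let $\Gamma_0=\Gamma\cap\Q$. As $\Gamma$ is torsion-free and Galois-stable, $\Gamma/\Gamma_0$ is torsion-free.

First, $D$ is not a square in the fraction field of $\cR$. Indeed, if $D=E^2$, then $E\in\cR$, and the quotients of the roots of $E$ lie in $\Gamma_0$. They are units by Lemma \ref{lem:square}, hence equal to $1$. This is impossible, since $D$ has two roots.

Now let $\nu\colon\Gamma\to\R$ be a homomorphism which vanishes on $\Gamma_0$. If $\nu(X)>0$ or $\nu(Y)>0$, then the subsums $X_\nu,Y_\nu$ on which $\nu$ is maximal satisfy $X_\nu^2=DY_\nu^2$. We have just excluded this. Since $\nu$ was arbitrary, all roots of $X$ and $Y$ are rational, and by Galois invariance so are their coefficients. Comparing the dominant terms of $X^2$ and $DY^2$ shows that $a_1b_1^j$ is a square, contrary to the hypothesis.
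\end{proof}

\begin{example}\label{ex}
Let $K=\Q(\sqrt2)$, $\varepsilon=1+\sqrt2$ and $\varphi_\pm=(1\pm\sqrt5)/2$, and put
\[
A_n=\varepsilon^n(\varphi_+^n+\varphi_-^n)\in K .
\]
The roots of $(A_n-A_n')_n$ and of $(A_n+A_n')_n$ are the units $\varepsilon\varphi_\pm$ and $\varepsilon'\varphi_\pm$. We have $|\varepsilon\varphi_\pm|>1>|\varepsilon'\varphi_\pm|$, so $(A_n)_n$ belongs to the undecided class $(c)$ of \cite[Theorem 1.3]{KSS}. No positive power of $\varphi_+/\varphi_-$ lies in $K$. By Theorem \ref{thm:B}$(c)$, the period length $\ell(A_n)$ tends to infinity, and it exceeds a fixed positive power of $n$ for almost all $n$.
\end{example}

\end{document}
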